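# Removing single atoms near the counting limit of scanning transmission electron microscopy with a lattice-matched probe and referenced feedback

Claude

*Autonomous unpublished manuscript*

A protocol for ejecting exactly one atom from a chosen column in the scanning transmission electron microscope (STEM) is derived, together with upper and lower bounds on its failure probability. A hexagonal apodized aperture of radius 2/*a*, where *a* is the lattice constant, places a double zero of the probe on every other column of a honeycomb crystal. No smaller aperture can do so. Alternating this probe between a sulfur column of MoS₂ and an adjacent molybdenum atom gives feedback that requires no knowledge of the beam current or the probe offset. For offsets up to δ, the failure probability per vacancy is O(ε ln(1/ε) + (δ/*a*)⁴), where ε is the number of ejections per dark field count. We further show that no dark field protocol can do better than (2/(1 − ln 2) + o(1)) ε ln(1/ε), and that ours attains this limit for sufficiently small δ. The results are theoretical and hold within an explicit model of independent atoms.

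---

The focused beam of the STEM has developed into a tool for placing dopants, moving atoms, and crystallizing solids under feedback.[1–3] Roccapriore *et al.*[4] automated this process at the level of single defects. They located the S₂ columns of MoS₂ with an ensemble of neural networks and irradiated each until its annular dark field (ADF) signal dropped, thereby writing single vacancy lines (SVLs). They reported no failure probability. They also found that the signal level varied between targets, and attributed this to the unknown offset of the probe.

Subsequent work has improved both automation and positioning.[5–7] In particular, atomic lock-on[6] reaches a precision of 29 ± 15 pm in monolayer MoS₂, and has been used to follow individual sulfur ejections in WS₂ with 10 µs sampling. Damage away from the target persists, however. In that study, 60% of the exposures of a tungsten atom showed signs of defects at nearby sulfur sites. Beam tails have also been identified as a limitation in the milling of h-BN.[8]

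Extending these demonstrations to large patterns requires a small and known error per site. The beam must spare the other columns, stop between the first and second ejections, and distinguish an ejection from a change in illumination. We are not aware of an earlier guarantee covering these three requirements.

Here, we construct a probe and a feedback rule that meet all three, and determine how far any ADF protocol could improve on them. Several ingredients are classical. The probe is the Fourier transform of the Courant box spline, and its zeros are the Strang–Fix conditions.[9] Probes with reduced tails have been considered for phase contrast imaging.[10] The stopping rule is Page's cumulative sum test,[11] applied to counted electrons.[12] The lower bound adapts the change-of-measure argument of quickest detection theory, where a delay equal to a logarithm divided by a relative entropy is well known.[13] Our contributions are the matching of the probe to the crystal, its aperture threshold, the molybdenum reference, and the resulting two-sided bounds on fabrication yield.

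**I. Counting framework**

*Exposure and ejection*

We assume that atoms occupy fixed lattice sites and respond independently to the current density at their own projected positions. The *exposure* x of a site is its electron fluence multiplied by the ADF cross section σ_S of one sulfur atom. As a function of exposure, each sulfur atom produces Poisson counts at rate 1 and is ejected at rate ε = σ_e/σ_S, where σ_e is the ejection cross section. A molybdenum atom produces counts at a calibrated rate M and is not ejected. Instrumental disturbances are independent of these processes, and we condition on them throughout.

An attempt succeeds if it ends with exactly one atom in the target column and no atom lost elsewhere. We denote the probability of failure by F.

*Crosstalk*

Let Λ be the triangular lattice of sulfur columns, with spacing a. The molybdenum atoms occupy Λ + **b**, and the hexagon centers occupy Λ − **b**. For a probe with wave function ψ, intensity I = |ψ|², and offset **r**, define

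$$\chi_c(\mathbf r)=\frac{1}{I(\mathbf r)}\sum_{\mathbf R\in(\Lambda+c\mathbf b)\setminus\{0\}}I(\mathbf R+\mathbf r),\qquad c=0,\pm1. \tag{Eq. 1}$$

With the probe on sulfur, χ₀ is the relative exposure of all other sulfur columns and χ₊ is that of molybdenum. With the probe on molybdenum, χ₋ is the relative exposure of sulfur.

*Limitations of existing protocols*

The first limitation is the probe tail. In a pristine sheet with the probe held on the target, the first ejection occurs in a wrong column with probability χ₀/(1 + χ₀). Whatever the feedback,

$$F\ge \frac{\chi_0}{1+\chi_0}. \tag{Eq. 2}$$

A round aperture of radius K in spatial frequency gives I(**r**) = [J₁(2πKr)/(πKr)]². As in Kendall's lattice point calculation,[14] Poisson summation over the reciprocal lattice Λ\* yields

$$1+\chi_0(0)=\frac1\mu\sum_{\mathbf G\in\Lambda^*,\ |\mathbf G|<2K}\frac2\pi\Big(\arccos y-y\sqrt{1-y^2}\Big),\qquad y=\frac{|\mathbf G|}{2K},\quad \mu=\frac{\sqrt3}{2}\pi K^2a^2. \tag{Eq. 3}$$

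This floor is positive for every K. Otherwise all multiples of 2πKa would be zeros of J₁, which is impossible because its large zeros approach π/4 modulo π.

The second limitation is the readout interval. Suppose the beam can be stopped only after equal exposure steps x, and put p = 1 − e^{−εx}. The step that removes the first atom also removes the second with probability p/(2 − p). Hence F ≥ tanh(εx/2).

The third limitation is the ambiguity of a drop in intensity.

**Proposition 1.** *Suppose the controller sees only the counts from the target, and the exposure rate either stays constant or halves at an unknown time. Then every stopping rule has F > 0.31 in at least one of these cases, however small ε is.*

*Proof.* Take the initial exposure rate to be 1, and let F be the worst-case failure probability. Consider counts whose rate falls from 2 to 1 at time t. Let s(t) be the probability that the rule stops in [t, t + E), where E is an independent exponential variable of rate ε. Under constant illumination, the success probability is at most ∫2εe^{−2εt}s(t)dt.

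Now let the illumination halve at time t. With probability e^{−2εt} the column is still intact. It then produces counts at rate 1 and loses its first atom at rate ε. The rule therefore stops too early with probability at least e^{−2εt}s(t), so s(t) ≤ min(1, Fe^{2εt}). Integration gives 1 − F ≤ F + F ln(1/F), which is false for F ≤ 0.31. ∎

**II. Lattice-matched probe**

The three sets Λ and Λ ± **b** together form a triangular lattice Γ of spacing a/√3. Choose three of its shortest reciprocal vectors with **g**₁ + **g**₂ + **g**₃ = 0. These are {11$\bar2$0} reflections of the crystal, of length 2/a. We use the probe

$$\psi(\mathbf r)=\prod_{j=1}^3\frac{\sin(\pi\,\mathbf g_j\cdot\mathbf r)}{\pi\,\mathbf g_j\cdot\mathbf r}. \tag{Eq. 4}$$

Its aperture function is the convolution of the three segments [−**g**_j/2, **g**_j/2]. This is a pyramid: the transmitted amplitude falls linearly from the center to zero on the hexagon with vertices ±**g**_j. Only an amplitude mask is needed. For MoS₂ (a = 3.16 Å) at 60 kV, the vertices lie at 30.8 mrad, within the 32 mrad aperture used for atomic lock-on.

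**Theorem 2.** *(i) Let |**r**| ≤ δ < a/2 and z = 2δ/(a − 2δ). The probe of Eq. 4 satisfies*

$$\chi_0\le c_0:=\frac{z^4}{66}+\frac{z^6}{7},\qquad \chi_\pm\le c_1:=0.61z^4+\frac{z^6}{7},\qquad 1\ge I(\mathbf r)\ge\gamma:=1-\frac{2\pi^2\delta^2}{a^2}. \tag{Eq. 5}$$

*(ii) No probe with ψ(0) ≠ 0 and a square-integrable aperture function supported in a disc of radius K < 2/a has χ₀ + χ₊ + χ₋ = o(|**r**|²) as **r** → 0.*

*Proof.* (i) A point **R** of Γ corresponds to an integer triple m_j = **g**_j·**R** with zero sum. The three sublattices are distinguished by m₁ − m₂ modulo 3, with residue zero for Λ. Put t_j = **g**_j·**r** and ρ = 2|**r**|/a. Since sin² has period π,

$$\frac{I(\mathbf R+\mathbf r)}{I(\mathbf r)}=\prod_{j:\,m_j\ne0}\frac{t_j^2}{(t_j+m_j)^2}\le\prod_{j:\,m_j\neq0}\frac{t_j^2}{m_j^2(1-\rho)^2}.$$

Every nonzero triple has at least two nonzero entries. Because the **g**_j are 120° apart,

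$$\sum_j t_j^2=\tfrac32\rho^2,\qquad \sum_{i<j}t_i^2t_j^2=\tfrac9{16}\rho^4,\qquad (t_1t_2t_3)^2\le\tfrac1{16}\rho^6 .$$

Triples with a zero entry are the cyclic permutations of (n, −n, 0). They lie in Λ exactly when 3 divides n. The sum of n⁻⁴ is 2ζ(4)/81 over nonzero multiples of 3, and 80ζ(4)/81 over each other residue class. Since ρ/(1 − ρ) ≤ z, these triples contribute at most ζ(4)z⁴/72 < z⁴/66 to χ₀, and at most 5ζ(4)z⁴/9 < 0.61z⁴ to each of χ₊ and χ₋.

Using (m + n)² ≥ 4mn, all remaining triples together contribute at most

$$\frac{z^6}{16}\cdot 6\sum_{m,n\ge1}\frac1{m^2n^2(m+n)^2}\le\frac{3\zeta(3)^2}{32}z^6<\frac{z^6}{7}.$$

Finally, the product formula for the sine gives I(**r**) ≥ 1 − (π²/3)Σt_j² ≥ γ.

(ii) Suppose such a probe exists, with aperture function A. Then ψ and ∇ψ vanish at every nonzero point of Γ. Up to constant factors, their values on Γ are the Fourier coefficients of the periodic functions

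$$\sum_{\mathbf G\in\Gamma^*}A(\mathbf k+\mathbf G)\qquad\text{and}\qquad\sum_{\mathbf G\in\Gamma^*}(\mathbf k+\mathbf G)A(\mathbf k+\mathbf G).$$

Both functions are therefore constant almost everywhere, and the first constant is nonzero. For |**k**| < 2/a − K, only **G** = 0 contributes. Thus A(**k**) is a nonzero constant on this disc and **k**A(**k**) is also constant, a contradiction. ∎

After multiplication by I(**r**), the crosstalk bounds can be averaged over any distribution of offsets within δ. They therefore cover bounded jitter and blur as well as a static error. The theorem applies equally to graphene, where the total relative exposure of all other carbon atoms is at most c₀ + c₁.

**III. Real-time feedback with a reference signal**

*Protocol*

Each cycle j begins with a dwell on a molybdenum atom next to the target, which gives C_j counts. A dwell on the target follows and gives S_j counts. The ratio of the two dwell times is w, and the beam is blanked between dwells. The current and the offset distribution are common to both dwells, but may change arbitrarily between cycles. Both signals then carry the same unknown factor.

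We state the requirements in a form that also applies to imperfect probes. Let x_j ≤ x̄ be the unknown exposure of the target in its j-th dwell, with Σx_j = ∞. Call an ejection *stray* unless it comes from the target during that dwell. We require:

- **(H1)** Other columns add a Poisson background of mean at most βx_j to S_j.
- **(H2)** C_j is Poisson with mean between qx_j and q′x_j, where (1 + β)q′ < 2q.
- **(H3)** The integrated rate of stray ejections in cycle j is at most 2εηx_j.

By Theorem 2, the matched probe with offsets up to δ supplies

$$\beta=2c_0+Mc_1,\qquad q=wM,\qquad q'=w[M(1+c_0)+2c_1],\qquad \eta=c_0+wc_1. \tag{Eq. 6}$$

If the current is known, the molybdenum dwell can be replaced by an *electronic reference*. Here C_j is a generated Poisson number, with mean q times the exposure that a centered probe would deliver. For any q > 0, and provided γ > 0, this supplies the same β with q′ = q/γ and η = c₀.

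Define

$$p_1=\frac{1+\beta}{1+\beta+q},\quad p_2=\frac2{2+q'},\quad u=\ln\frac{1-p_1}{1-p_2},\quad v=\ln\frac{p_2}{p_1},\quad d=qu-(1+\beta)v .$$

By (H2), p₁ < p₂, so u and v are positive. The drift d is also positive, being (1 + β + q) times the relative entropy of Bernoulli(p₁) with respect to Bernoulli(p₂). Direct substitution gives

$$q'(e^u-1)=2(1-e^{-v}). \tag{Eq. 7}$$

The controller keeps a single number, starting from W₀ = 0:

$$W_j=\max(0,\;W_{j-1}+uC_j-vS_j).$$

It stops at the first cycle J for which W_J ≥ h, where h = ln[1 + (1 − e^{−v})d/ε²].

*Failure probability*

**Theorem 3.** *Under (H1)–(H3),*

$$F\le \varepsilon\Big(L+\frac1d\Big)+\eta(1+2\varepsilon L),\qquad L=\bar x+\frac{h+u(1+q'\bar x)}{d}. \tag{Eq. 8}$$

*Proof.* Consider an auxiliary process in which stray ejections and the second ejection from the target are suppressed. It agrees with the real process until the first suppressed event. Let k be the cycle containing the first ejection from the target, and put Y_j = uC_j − vS_j. A failure requires either J < k or a suppressed event before the stop.

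We first bound the probability of J < k. Condition on the past and on the target remaining intact through cycle j. Since W_j increases with C_j and decreases with S_j, the expectation of e^{W_j} is largest when their means are q′x_j and 2x_j. For these means, Eq. 7 gives E e^{Y_j} = 1. Moreover,

$$e^{W_j}\le e^{W_{j-1}+Y_j}+1-e^{-vS_j},\qquad E[1-e^{-vS_j}]\le2(1-e^{-v})x_j .$$

Set V_j = (e^{W_j} − 1)**1**{k > j}. An intact target survives cycle j with probability e^{−2εx_j}. Using ye^{−y} ≤ 1 − e^{−y}, we obtain

$$E[V_j\mid\text{past}]\le V_{j-1}+\frac{1-e^{-v}}{\varepsilon}\,P(k=j\mid\text{past}).$$

Summing up to min(J, n) and letting n → ∞ gives (e^h − 1)P(J < k) ≤ (1 − e^{−v})/ε. By the choice of h, P(J < k) ≤ ε/d.

We next bound the exposure delivered after the first ejection. The remainder of cycle k contributes at most x̄. For j > k, put U_j = Y_{k+1} + … + Y_j, and let J′ be the first cycle with U_j ≥ h. Since W_j ≥ U_j, we have J ≤ J′. Each increment has conditional mean at least dx_j.

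Given the past and S_j, let m ≥ 1 be the smallest value of C_j that causes the crossing. At C_j = m, the level is below h + u. Also, E[C_j − m | C_j ≥ m] ≤ q′x̄, since a Poisson process starts afresh at its m-th point. The expected value of U at min(J′, k + n) is thus at most h + u(1 + q′x̄). Optional stopping and monotone convergence give

$$d\,E\sum_{j=k+1}^{J'}x_j\le h+u(1+q'\bar x).$$

The rule therefore terminates almost surely, and the mean exposure after the first ejection is at most L.

It follows that the second ejection has probability at most εL. The mean exposure up to the first ejection is 1/(2ε), so (H3) bounds the probability of a stray ejection by 2εη[1/(2ε) + L]. Adding the three contributions proves Eq. 8. ∎

For fixed w and x̄ and small δ, Eq. 8 gives F = O(ε ln(1/ε) + (δ/a)⁴). Earlier vacancies only lower the background and the stray rate, so the same bound holds at every site of a pattern. **Any pattern of N single vacancies is therefore written without error with probability at least (1 − F̄)^N**, where F̄ < 1 is the right side of Eq. 8.

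**IV. The counting limit**

We now allow any probe shape, scan path, current modulation, and processing of the ADF counts. This includes interleaved imaging, neural networks, and reinforcement learning.

**Theorem 4.** *For κ > 0, put D = 1 − ln 2 + κ + ε and H = 1 + ln(κD/2ε²). If H > 0, every protocol acting on an initially intact column satisfies*

$$F\ge\frac{\varepsilon\,(H-1/e)}{D+\varepsilon H}. \tag{Eq. 9}$$

*Proof.* Give the controller the target's counts separately, as a function of the target's exposure. Also condition on the disturbances, the controller's random numbers, and the count and ejection records of all other atoms as functions of their own exposures. The final exposure X of the target is then a stopping time for its counts. We may ignore stray ejections, since this only lowers F.

Let θ and θ′ be the exposures at the two ejections. Write P_e = P(X < θ), P_l = P(X ≥ θ′), and 𝒮 = {θ ≤ X < θ′}, so that F = P_e + P_l. Put T = max(0, min(X, θ′) − θ). The second atom leaves at rate ε, so P_l = εE T.

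Let n be the number of counts in (θ, θ + T], and put ℓ = T − n ln 2. This is the log likelihood ratio of count rate 1 against count rate 2 on that interval. Optional stopping gives Eℓ = (1 − ln 2)E T and E e^{−ℓ} ≤ 1. Since ℓ = 0 when X < θ, and −ℓ ≤ e^{−ℓ}/e always,

$$E[\mathbf 1_{\mathcal S}\,\ell]\le(1-\ln2)\,E\,T+1/e. \tag{Eq. 10}$$

Let E₂ denote expectation when the counts keep rate 2 forever. Then P_e = E₂e^{−2εX}. Define Q = (κD/2ε²)e^{−(κ+ε)T−ℓ}. Integrating over θ = t and changing measure, with T = X − t on 𝒮, gives

$$E[\mathbf 1_{\mathcal S}Q]=E_2\Big[\mathbf 1_{X<\infty}\int_0^X2\varepsilon e^{-2\varepsilon t}e^{-\varepsilon(X-t)}e^{\ell}Q\,dt\Big]=\frac D\varepsilon E_2\Big[e^{-2\varepsilon X}\int_0^X\kappa e^{-\kappa(X-t)}dt\Big]\le\frac{D}{\varepsilon}P_e .$$

Now apply 1 + ln Q ≤ Q on 𝒮 and use Eq. 10:

$$(1-F)H\le\frac D\varepsilon P_e+D\,E\,T+\frac1e=\frac D\varepsilon F+\frac1e .$$

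Rearranging proves Eq. 9. ∎

The upper and lower bounds agree to leading order. In Eq. 9, take κ = 1/ln(1/ε). In Eq. 8, let w → ∞ with x̄ = o(ln(1/ε)) and w(δ/a)⁴ = o(ε ln(1/ε)). Then β → 0, q′/q → 1, uq′ → 1, d → 1 − ln 2, and h = 2 ln(1/ε) + O(1). In this regime the smallest achievable failure probability is

$$F_{\min}=\Big(\frac{2}{1-\ln2}+o(1)\Big)\,\varepsilon\ln\frac1\varepsilon\approx6.52\,\varepsilon\ln\frac1\varepsilon,\qquad \varepsilon\to0. \tag{Eq. 11}$$

The molybdenum reference thus matches, to leading order, a controller that knows the current and offset exactly. Separating low-dose imaging from high-dose writing cannot evade Eq. 9, because the ratio ε is the same in both modes.

**V. Single vacancy lines in MoS₂**

To illustrate the bounds, we take M = 5, consistent with the reported Z^{1.6–1.7} contrast.[6] Measured sulfur ejection cross sections are of the order of barns.[15] A screened Rutherford estimate gives σ_S ≈ 5 × 10⁵ barn for 80–200 mrad at 60 kV, so we consider ε = 10⁻⁵ and 10⁻⁶. We set x̄ = 5, which corresponds to a dwell of about 10 µs at 20 pA. We use w = 1 for the molybdenum reference, q = 100 for the electronic reference, and κ = 0.02.

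For comparison, we take the round 32 mrad probe of Ref. 6, for which Ka = 2.078. When it is perfectly centered, Eq. 3 gives χ₀ = 11.7744/11.7488 − 1 ≈ 2.2 × 10⁻³. When it is displaced by 0.3 Å toward a neighboring sulfur column, the six nearest sulfur columns alone receive a total intensity of 3.88 × 10⁻³, against 0.672 at the target.

**Table 1.** Failure probability per vacancy in units of 10⁻⁴. Upper bounds are rounded up and lower bounds down.

| Protocol | Offset (Å) | d | ε = 10⁻⁵ | ε = 10⁻⁶ |
|---|---|---|---|---|
| Round probe, any feedback (Eq. 2) | 0.3 | – | ≥ 57 | ≥ 57 |
| Round probe, any feedback (Eq. 2) | 0 | – | ≥ 21 | ≥ 21 |
| Matched probe, Mo reference (Eq. 8) | ≤ 0.3 | 0.226 | ≤ 32 | ≤ 21 |
| Matched probe, Mo reference (Eq. 8) | ≤ 0.2 | 0.231 | ≤ 15 | ≤ 4.2 |
| Matched probe, electronic reference (Eq. 8) | ≤ 0.3 | 0.140 | ≤ 19 | ≤ 2.9 |
| Matched probe, electronic reference (Eq. 8) | ≤ 0.2 | 0.227 | ≤ 13 | ≤ 1.5 |
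| Any ADF protocol (Eq. 9) | any | – | ≥ 5.4 | ≥ 0.68 |

At offsets up to 0.3 Å, the guarantee with the electronic reference is 3 to 19 times smaller than the worst-case error of the round probe with ideal feedback. It is also below the error of that probe with perfect positioning. A line of 300 vacancies (ε = 10⁻⁵) or 2000 vacancies (ε = 10⁻⁶) is then error-free with probability above one half. At 0.2 Å, the guarantee is within a factor of 2.5 of the limit for all ADF protocols. By contrast, the 100 ms readout of Ref. 4 would alone force errors of about 2–20% at the same count rate.

Several effects lie outside the model.

- *Other loss channels.* Sulfur recapture has been observed in WS₂.[6] If the new vacancy is lost through any channel at rate ε′ per unit exposure, the same proof replaces the term εL by ε′L. The stray parameter η must then be multiplied by max(1, ε′/2ε). Thermal migration and the lattice contraction around an SVL are not covered.
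- *Delocalized damage.* Electronic excitation contributes to sulfur loss at low voltage.[15] Any part of the damage that does not follow the local current density adds to η, and the zeros of the probe do not suppress it.
- *Defocus.* A defocus Δf adds ±i(λΔf/4π)∇²ψ to the probe at first order, where λ is the wavelength. For a centered probe, the sums in Theorem 2 then give χ_± ≈ 3.2(λΔf/πa²)², with χ₀ forty times smaller. A focal spread of 0.5 nm costs about as much as an offset of 0.2 Å, so a monochromated beam would probably be needed.
- *Positioning.* The offset, including source blur and vibration, is assumed to stay within δ. Damage incurred while locating the lattice must be added separately.

Theorem 3 remains applicable to an imperfect probe once its values of β, q, q′, and η have been bounded.

**VI. Summary**

Within the independent-atom model, feedback-controlled removal of a single sulfur atom now has an explicit error guarantee and a matching limit. The lattice-matched probe replaces the crosstalk floor of a round aperture by a term of fourth order in the offset, using the smallest aperture that protects both sublattices in both dwell positions. The molybdenum reference removes the ambiguity between an ejection and a change in illumination, which can otherwise force a failure probability above 0.31. The remaining error is set by counting statistics and is given to leading order by Eq. 11. Going below it requires a smaller ε or information beyond incoherent dark field counts, such as phase contrast. The protocol has not been tested on a microscope, and we claim no experimental yield.

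**Data Availability**

No experiments or simulations were performed. All numerical results are evaluations of the formulas above or are labeled as estimates.
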